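\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\newcommand{\addM}{\mathrm{add}(\mathcal M)}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}
\newcommand{\covN}{\mathrm{cov}(\mathcal N)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rs}{{\restriction}}

\title{The P-ideal dichotomy and levelwise-inseparable gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Cruz, Guzm\'an and Todor\v{c}evi\'c proved that the statement ``every $(\omega_1,\omega_1)$-gap is weakly levelwise-inseparable'' follows from PFA and is independent of ZFC. They asked whether it follows from PID, or from PID+MA. We answer both questions. The statement follows from OCA, and from $\mathrm{PID}+\addM>\omega_1$. Relative to a supercompact cardinal, it can fail under $\mathrm{PID}+\covM>\omega_1$ and under $\mathrm{PID}+\mathfrak b>\omega_1$. Thus $\addM$ is the exact threshold in Cicho\'n's diagram.
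\end{abstract}
\maketitle

Many consequences of the Proper Forcing Axiom can be derived from a combinatorial dichotomy together with a lower bound for a cardinal invariant. For the P-ideal dichotomy (PID), Raghavan and Todor\v{c}evi\'c \cite{RT} proposed finding the precise invariant that each such consequence requires. Here we study this question for a statement about the way gaps are built from almost disjoint families.

By a \emph{gap} we mean a pair of $\subseteq^*$-increasing sequences $(L_\alpha,R_\alpha)_{\alpha<\omega_1}$ of subsets of $\omega$, with every $L_\alpha\cap R_\beta$ finite, which cannot be separated. A set $Z$ \emph{separates} two families if it almost contains each member of the first and is almost disjoint from each member of the second. The following notions come from \cite{CGT}. They appear in \cite{C} under the name of donut-separability.

\medskip\noindent\textbf{Definition.} A gap is \emph{levelwise-inseparable} if no set separates $\{L_{\alpha+1}\setminus L_\alpha:\alpha<\omega_1\}$ from $\{R_{\alpha+1}\setminus R_\alpha:\alpha<\omega_1\}$. It is \emph{weakly levelwise-inseparable} (WLI) if it becomes levelwise-inseparable after passing to a cofinal subsequence on each side.\medskip

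The main theorem of Cruz, Guzm\'an and Todor\v{c}evi\'c \cite{CGT} is that ``every gap is WLI'' is independent of ZFC, and even of MA. They derive this statement from CH and from PFA, and its negation from Martin's axiom relativized to a $2$-capturing construction scheme. They also show that PID rules out such schemes, so their counterexample says nothing about PID. The first problem in \cite[Section 10]{CGT} asks whether PID, or else PID+MA, implies that every gap is WLI.\footnote{The problem is printed with ``separable'' for ``inseparable''. The sentences preceding it give the intended reading.} We prove the following.

\begin{thmA}
Every gap is WLI under either of these hypotheses:
\begin{enumerate}
\item the Open Coloring Axiom (OCA);
\item $\mathrm{PID}+\addM>\omega_1$.
\end{enumerate}
\end{thmA}

\begin{thmB}
If a supercompact cardinal is consistent, then the existence of a gap which is not WLI is consistent with each of the following:
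\begin{enumerate}
\item $\mathrm{PID}+\covM=\covN=\mathfrak c=\omega_2$;
\item $\mathrm{PID}+\mathfrak h=\covN=\mathfrak c=\omega_2$.
\end{enumerate}
\end{thmB}

Both hypotheses of Theorem A follow from PFA. Since MA implies either CH or $\addM>\omega_1$, the answer for PID+MA is positive. By Theorem B, the answer for PID alone is negative. Moreover, $\addM=\min(\mathfrak b,\covM)$ and $\mathfrak h\le\mathfrak b$, so neither half of the hypothesis $\addM>\omega_1$ can be dropped. Corollary \ref{cichon} gives the complete answer for Cicho\'n's diagram.

The ideal used for Theorem A is modelled on those of \cite{AT} for gaps and of \cite{BC,RT} for towers under $\mathfrak b>\omega_1$. For Theorem B we force a uniformization property for the differences of a tower. Uniformization on almost disjoint families goes back to Shelah \cite{S80}. The first model uses a tower generating a non-meager ideal; such towers are known to have Suslin-like properties \cite{T88,BC}. They do not exist when $\mathfrak b>\omega_1$, so the second model needs a measure-theoretic substitute and a new tree forcing, in the style of $\mathbf{PT}_{f,g}$ from \cite[Section 7.3]{BJ}. The Laver property is used to keep a structure of size $\omega_1$ alive alongside PID, as it is in \cite{RT}.

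Section \ref{pos} proves Theorem A and involves no forcing. Section \ref{towers} introduces the two kinds of towers, and Section \ref{axioms} the forcing axioms relative to them. The two parts of Theorem B are proved in Sections \ref{first} and \ref{second}. Section \ref{problems} lists some remaining questions.

\section{Notation}

For a sequence $(A_\alpha)_{\alpha<\omega_1}$ of subsets of $\omega$, put $A_{\alpha\beta}=A_\beta\setminus A_\alpha$. If the sequence is $\subseteq^*$-increasing and $\gamma\le\alpha<\beta\le\delta$, then $A_{\alpha\beta}\subseteq^*A_{\gamma\delta}$. A \emph{tower} is a $\subseteq^*$-increasing sequence $(T_\alpha)_{\alpha<\omega_1}$ with $T_{\alpha\beta}$ infinite for all $\alpha<\beta$. When a club $C\subseteq\omega_1$ is understood, $\alpha^+$ is the least element of $C$ above $\alpha$. ``Almost all'' means all but finitely many.

The letter $M$ denotes a countable elementary submodel of a large $H(\chi)$ containing the relevant parameters, and $\eps$ always denotes $M\cap\omega_1$. For cardinal invariants and the classical forcing notions we follow \cite{BJ}. We use the two dichotomies in the following forms.

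\smallskip\noindent\textbf{OCA} \cite{T89}. If $X$ is separable metrizable and $K\subseteq[X]^2$ is open, then either $[Y]^2\subseteq K$ for some uncountable $Y$, or $X=\bigcup_nX_n$ with $[X_n]^2\cap K=\emptyset$ for all $n$.

\smallskip\noindent\textbf{PID} \cite{T00}. If $\mathcal I$ is a P-ideal with $[X]^{<\omega}\subseteq\mathcal I\subseteq[X]^{\le\omega}$, then either $[Y]^{\le\omega}\subseteq\mathcal I$ for some uncountable $Y$, or $X=\bigcup_nX_n$ where no $X_n$ contains an infinite member of $\mathcal I$.

\section{When all gaps are weakly levelwise-inseparable}\label{pos}

Fix a gap $(L_\alpha,R_\alpha)_{\alpha<\omega_1}$. After finite changes we may assume that $L_\alpha\cap R_\alpha=\emptyset$. Let $X=\{(\alpha,\beta):\alpha<\beta<\omega_1\}$, and for $x=(\alpha,\beta)$ write $L_x=L_{\alpha\beta}$ and $R_x=R_{\alpha\beta}$. A \emph{column} is the set of pairs in $X$ with a given first coordinate. A set $Y\subseteq X$ is \emph{thin} if it meets every column in a countable set. It is \emph{separated} if some set separates $\{L_y:y\in Y\}$ from $\{R_y:y\in Y\}$.

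The equivalence of (1) and (3) below is proved in \cite[Section 4]{CGT}.

\begin{lemma}\label{thin}
The following are equivalent:
\begin{enumerate}
\item the gap is not WLI;
\item every thin set is separated;
\item $\{(\alpha,\alpha^+):\alpha\in C\}$ is separated for every club $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (1) implies (3). The consecutive pairs of two cofinal subsets of $\omega_1$ together form a thin set, so (2) implies (1). Assume (3) and let $Y$ be thin. Choose a club $C\ni0$ such that $\beta<\gamma$ whenever $(\alpha,\beta)\in Y$ and $\alpha<\gamma\in C$. Every $(\alpha,\beta)\in Y$ then satisfies $\gamma\le\alpha<\beta<\gamma^+$ for some $\gamma\in C$. Hence a separator for $C$ also separates $Y$.
\end{proof}

\begin{lemma}\label{meet}
Let $\alpha,\gamma<\omega_1$ and suppose that $Z\supseteq L_{\alpha\beta}$ for uncountably many $\beta$. Then $Z\cap R_{\gamma\delta}$ is infinite for all sufficiently large $\delta$.
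\end{lemma}
\begin{proof}
Otherwise $Z\cap R_{\gamma\delta}$ is finite for every $\delta>\gamma$, and $(Z\cup L_\alpha)\setminus R_\gamma$ separates the gap.
\end{proof}

We will use twice the observation that if $X=\bigcup_nX_n$, then some $X_n$ meets infinitely many columns in an uncountable set.

\begin{theorem}[Under OCA]
Every gap is WLI.
\end{theorem}
\begin{proof}
Fix distinct reals $r_\alpha$ $(\alpha<\omega_1)$ and topologize $X$ by identifying $x=(\alpha,\beta)$ with $(r_\alpha,r_\beta,L_x,R_x)$. Put $\{x,y\}\in K$ if $x$ and $y$ lie in different columns and $(L_x\cap R_y)\cup(L_y\cap R_x)\ne\emptyset$. The set $K$ is open.

Suppose that $X=\bigcup_nX_n$ with $[X_n]^2\cap K=\emptyset$. Some $X_n$ meets two different columns $\alpha$ and $\gamma$ in uncountable sets. Then $\bigcup\{L_{\alpha\beta}:(\alpha,\beta)\in X_n\}$ is disjoint from $R_{\gamma\delta}$ for uncountably many $\delta$, contrary to Lemma \ref{meet}.

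So there is an uncountable $Y$ with $[Y]^2\subseteq K$, and $Y$ is thin. If $Z$ separated $Y$, we could find distinct $x,y\in Y$ with $L_x\setminus Z=L_y\setminus Z$ and $R_x\cap Z=R_y\cap Z$. Then
\[L_x\cap R_y\subseteq(L_x\cap R_x)\cup(L_y\cap R_y)=\emptyset,\]
and symmetrically $L_y\cap R_x=\emptyset$. This contradicts $\{x,y\}\in K$, so Lemma \ref{thin} applies.
\end{proof}

\begin{theorem}[Under $\mathrm{PID}+\addM>\omega_1$]
Every gap is WLI.
\end{theorem}
\begin{proof}
For $\gamma<\delta$ and $n\in\omega$ let
\[E(\gamma,\delta,n)=\{x\in X:L_x\cap R_{\gamma\delta}\subseteq n\}.\]
Say that $\delta$ \emph{works for $A$ at $\gamma$} if $A\cap E(\gamma,\delta,n)$ is finite for all $n$. In that case every $\delta'>\delta$ works too, since $R_{\gamma\delta}\subseteq^*R_{\gamma\delta'}$. Let $\mathcal I$ be the family of countable $A\subseteq X$ which meet each column in a finite set and for which, at every $\gamma$, some $\delta>\gamma$ works. This is an ideal containing the finite sets.

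\medskip\noindent\underline{Claim 1}: $\mathcal I$ is a P-ideal.

\begin{proof}[Proof of claim]
Let $A_j\in\mathcal I$ for $j\in\omega$. For each $\gamma$ choose $\delta_\gamma$ that works for all the $A_j$ at $\gamma$. Each $A_j$ is almost disjoint from each column and each $E(\gamma,\delta_\gamma,n)$. There are only $\omega_1<\mathfrak b$ such sets. Hence we can remove a finite set from each $A_j$ so that the union of what remains is still almost disjoint from all of them. This union is in $\mathcal I$.
\end{proof}

\noindent\underline{Claim 2}: If $S\subseteq X$ meets infinitely many columns in an uncountable set, then $S$ contains an infinite member of $\mathcal I$.

\begin{proof}[Proof of claim]
Choose distinct $\alpha_j$ $(j\in\omega)$ such that $B_j=\{\beta:(\alpha_j,\beta)\in S\}$ is uncountable. Let $K_j$ be the set of $D\in\mathcal P(\omega)$ each of whose neighborhoods contains $L_{\alpha_j\beta}$ for uncountably many $\beta\in B_j$. It is compact, and it contains $L_{\alpha_j\beta}$ for all but countably many $\beta\in B_j$.

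If a basic open set $O$ meets $K_j$, then Lemma \ref{meet} applies to $\bigcup(O\cap K_j)$. So for each $\gamma$ there is $\delta_\gamma>\gamma$ such that all these countably many unions have infinite intersection with $R_{\gamma\delta_\gamma}$. It follows that $\{D\in K_j:D\cap R_{\gamma\delta_\gamma}\not\subseteq n\}$ is open and dense in $K_j$ for all $j,\gamma,n$. As $\covM>\omega_1$, there are $D_j\in K_j$ such that $D_j\cap R_{\gamma\delta_\gamma}$ is infinite for every $\gamma$.

As $\mathfrak b>\omega_1$, there is $h\in\omega^\omega$ such that for each $\gamma$,
\[D_j\cap R_{\gamma\delta_\gamma}\cap[j,h(j))\ne\emptyset\quad\text{for almost all }j.\]
Pick $\beta_j\in B_j$ with $L_{\alpha_j\beta_j}\cap h(j)=D_j\cap h(j)$. Then $\delta_\gamma$ works for $\{(\alpha_j,\beta_j):j\in\omega\}$ at $\gamma$, for every $\gamma$. So this set is in $\mathcal I$.
\end{proof}

By the claims, PID gives a set $Y=\{y_\xi:\xi<\omega_1\}$ of size $\omega_1$ with $[Y]^{\le\omega}\subseteq\mathcal I$. For each $\gamma$ choose $\delta_\gamma$ that works for $\{y_\xi:\xi<\gamma\}$ at $\gamma$. The set $Y\cup\{(\gamma,\delta_\gamma):\gamma<\omega_1\}$ is thin.

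Suppose that $Z$ separates it. There are $n$ and $\gamma$ such that $L_{y_\xi}\setminus n\subseteq Z$ for infinitely many $y_\xi$ with $\xi<\gamma$. Increase $n$ so that $Z\cap R_{\gamma\delta_\gamma}\subseteq n$. All these $y_\xi$ belong to $E(\gamma,\delta_\gamma,n)$, contrary to the choice of $\delta_\gamma$. By Lemma \ref{thin}, the gap is WLI.
\end{proof}

This proves Theorem A.

\section{Towers and uniformization}\label{towers}

\begin{definition}[Uniformization]
A tower $(T_\alpha)$ has the \emph{uniformization property} if for every club $C$ and all functions $c_\alpha:T_{\alpha\alpha^+}\to2$ $(\alpha\in C)$, there is $z:\omega\to2$ with $z\rs T_{\alpha\alpha^+}=^*c_\alpha$ for all $\alpha\in C$.
\end{definition}

\begin{lemma}\label{unif}
If some tower has the uniformization property, then there is a gap which is not WLI.
\end{lemma}
\begin{proof}
It is known that every tower $(T_\alpha)$ can be partitioned as $T_\alpha=L_\alpha\cup R_\alpha$ so as to form a gap (see \cite[Section 2]{BC}). We recall the argument, which is Hausdorff's. We recursively make $(L_\alpha)$ and $(R_\alpha)$ towers such that $\{\alpha<\beta:L_\alpha\cap R_\beta\subseteq n\}$ is finite for all $\beta,n$. This condition prevents separation.

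At a successor step, divide $T_{\beta+1}\setminus T_\beta$ into two infinite pieces, one for each side. At a limit $\beta$, take $R\subseteq T_\beta$ separating the earlier $R_\alpha$ from the earlier $L_\alpha$. Each set $\{\alpha<\beta:L_\alpha\cap R\subseteq n\}$ is finite below every $\xi<\beta$. So all of them are almost contained in one increasing sequence $\{\alpha_i:i\in\omega\}$ cofinal in $\beta$. Pick $x_i\ge i$ in $T_\beta\cap L_{\alpha_i}\setminus\bigcup_{j<i}L_{\alpha_j}$, and put $R_\beta=R\cup\{x_i:i\in\omega\}$ and $L_\beta=T_\beta\setminus R_\beta$.

Now let $C$ be a club, and let $c_\alpha$ be the characteristic function of $L_{\alpha^+}$ restricted to $T_{\alpha\alpha^+}$. If $z$ uniformizes these functions, then $z^{-1}\{1\}$ witnesses Lemma \ref{thin}(3).
\end{proof}

We will force uniformization for two kinds of towers.

\begin{definition}[Non-meager towers]
A tower $(T_\alpha)$ is \emph{non-meager} if for every $h\in\omega^\omega$ there is $\xi$ such that $[m,h(m))\subseteq T_\xi$ for infinitely many $m$.
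\end{definition}

Such towers exist under CH. Enumerate $\omega^\omega$ as $\{h_\alpha:\alpha<\omega_1\}$ and keep every $T_\alpha$ coinfinite. To get $T_{\alpha+1}$, add to $T_\alpha$ the sets $\{m\}\cup[m,h_\alpha(m))$ for $m$ in a sufficiently sparse infinite subset of $\omega\setminus T_\alpha$.

For the second kind, we partition $\omega$ into consecutive finite intervals $I_k$, called \emph{blocks}. Together with them we define, by recursion on $k$,
\[N_k=2^{|I_0|+\dots+|I_{k-1}|},\qquad a_k=2^{k+2}N_k\prod_{j<k}|W_j|,\qquad e_k=a_k^{k+2},\qquad|I_k|=e_k^{\,k}.\]
Here $W_k$ is the finite set of functions $I_k\to[0,1]$ whose values are multiples of $1/(e_k|I_k|)$ and have sum at most $1$. Note that $a_k\le e_k^{1/2}$, and that for each $\theta>0$ we have $a_k\le e_k^\theta$ for almost all $k$.

For $w:\omega\to[0,1]$ write $w(A)=\sum_{x\in A}w(x)$. We call $w$ a \emph{weight} if $w(I_k)\le1$ for all $k$. Let $W$ be the set of weights $w$ with $w\rs I_k\in W_k$ for all $k$. A weight $w$ is \emph{$(k_0,m)$-light on $U$} if
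\[w(U\cap I_k)\le e_k^{-m}\quad\text{for all }k\ge k_0.\]
It is \emph{$m$-light on $U$} if this holds for some $k_0$.

\begin{definition}[Vanishing pairs]
A \emph{vanishing pair} consists of a tower $(T_\alpha)$ and a sequence $(U_\alpha)_{\alpha<\omega_1}$ of subsets of $\omega$ such that:
\begin{enumerate}[label=(V\arabic*)]
\item $U_\beta\subseteq^*U_\alpha$ and $T_{\alpha\beta}\subseteq^*U_\alpha$ for all $\alpha<\beta$;
\item each block contains at most one point of $T_\alpha$, and a block containing one is disjoint from $U_\alpha$;
\item every $w\in W$ is $1$-light on some $U_\xi$.
\end{enumerate}
\end{definition}

\begin{lemma}[Under CH]
There is a vanishing pair.
\end{lemma}
\begin{proof}
Enumerate $W$ as $\{w_\alpha:\alpha<\omega_1\}$. Besides (V1) and (V2), we maintain that for each $n$ there are infinitely many $k$ with $|U_\alpha\cap I_k|\ge e_k^n$. Start with $T_0=\emptyset$ and $U_0=\omega$.

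Given $T_\alpha$ and $U_\alpha$, choose $k_0<k_1<\cdots$ with $|U_\alpha\cap I_{k_n}|\ge e_{k_n}^{n+1}$. Form $T_{\alpha+1}$ by adding to $T_\alpha$ one point of $U_\alpha\cap I_{k_n}$ for each even $n$. Let $U_{\alpha+1}$ consist, for each odd $n$, of the $\lfloor|U_\alpha\cap I_{k_n}|/e_{k_n}\rfloor$ points of $U_\alpha\cap I_{k_n}$ with least $w_\alpha$-value. Then $w_\alpha$ is $1$-light on $U_{\alpha+1}$.

At a limit $\beta$, take $\beta_n$ increasing to $\beta$. Choose $k_0<k_1<\cdots$ so that on the blocks from $I_{k_n}$ onward we have
\[T_{\beta_i}\subseteq T_{\beta_n},\qquad T_{\beta_i\beta_n}\subseteq U_{\beta_i},\qquad U_{\beta_n}\subseteq U_{\beta_i}\qquad(i<n),\]
and so that $|U_{\beta_n}\cap I_k|\ge e_k^n$ for some $k\in[k_n,k_{n+1})$. On $I_k$ with $k\in[k_n,k_{n+1})$, let $T_\beta$ and $U_\beta$ agree with $T_{\beta_n}$ and $U_{\beta_n}$. Leave them empty before $I_{k_0}$. All the requirements persist.
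\end{proof}

We say that weights $w^j$ \emph{converge} to $w$ if, for each $k$, $w^j\rs I_k=w\rs I_k$ for almost all $j$. Part (2) of the next lemma drives both the iteration theorem and the fusion argument.

\begin{lemma}\label{light}
Let $(T_\alpha,U_\alpha)$ be a vanishing pair and $m\ge1$.
\begin{enumerate}
\item Every weight is $m$-light on some $U_\xi$. Hence every weight in $M$ is $m$-light on $U_\eps$.
\item Suppose that $\langle w^j:j\in\omega\rangle\in M$ is a sequence of weights converging to $w$, and that $w$ is $(k_0,m)$-light on $U_\eps$. Then $w^j$ is $(k_0,m)$-light on $U_\eps$ for infinitely many $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Rounding a weight down to an element of $W$ loses at most $1/e_k$ on $I_k$. Since $2/e_k\le e_k^{-1/2}$, every weight is $\frac12$-light on some $U_\xi$. Suppose that $w$ is $(k_0,r)$-light on $U_\xi$. Apply the previous sentence to the weight that equals $e_k^rw$ on $U_\xi\cap I_k$ for $k\ge k_0$ and is zero elsewhere. This shows that $w$ is $(r+\frac12)$-light on some later $U_{\xi'}$. Iterate. The last assertion follows by elementarity and (V1).

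(2) Passing to a subsequence in $M$, assume that $w^j$ agrees with $w$ on $I_k$ for $k<j$. Define a weight $\bar w\in M$ by
\[\bar w\rs I_k=\frac1{k+1}\sum_{j\le k}w^j\rs I_k.\]
By (1), it is $(k_1,m+1)$-light on $U_\eps$ for some $k_1$. Let $j\ge k_1$. For $k\ge j$ we get $w^j(U_\eps\cap I_k)\le(k+1)e_k^{-m-1}\le e_k^{-m}$. For $k_0\le k<j$ the same bound holds because $w^j$ agrees with $w$ on $I_k$.
\end{proof}

\section{Forcing axioms relative to a tower}\label{axioms}

Fix either a non-meager tower or a vanishing pair. Let $\Pi$ be the assertion that this fixed object is non-meager, respectively vanishing. Let $\mathrm{PFA}(\Pi)$ say that $\Pi$ holds and that, for every proper forcing which forces $\Pi$, any $\omega_1$ dense sets are met by a filter.

The next lemma follows the pattern of Shelah's preservation theorems \cite[Chapters VI and XVIII]{S98}; see also \cite{G}. We give the proof because our iterands preserve only one fixed witness.

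\begin{lemma}\label{iter}
Let $\PP_\lambda$ be a countable support iteration of proper forcings, with $\lambda$ a limit ordinal. If $\PP_\alpha$ forces $\Pi$ for all $\alpha<\lambda$, then so does $\PP_\lambda$.
\end{lemma}
\begin{proof}
No new reals appear at limits of uncountable cofinality. So assume that $\lambda=\sup_n\lambda_n$ with $0=\lambda_0<\lambda_1<\cdots$. Let $p_0\in\PP_\lambda$, and let $\dot f$ name an element of $\omega^\omega$ in the non-meager case, or of $W$ in the vanishing case. Write $f|j$ for the first $j$ values of $f$, respectively for its restriction to the first $j$ blocks. Take $M$ containing all these objects. Let $G_n$ denote the generic filter on $\PP_{\lambda_n}$, and put $\PP_\lambda/G_n=\{r:r\rs\lambda_n\in G_n\}$.

We use the usual construction from the proof that properness is preserved \cite[Section 2]{A}. We build $(M,\PP_{\lambda_n})$-generic conditions $q_n$ with $q_{n+1}\rs\lambda_n=q_n$, and names for a decreasing sequence $p_n\in M\cap\PP_\lambda/G_n$. At step $n$ we work in $V[G_n]$ with $q_n\in G_n$ and choose $p_{n+1}\le p_n$ in $M\cap\PP_\lambda/G_n$. The properness extension lemma then supplies $q_{n+1}$ forcing $p_{n+1}\rs\lambda_{n+1}\in G_{n+1}$. In the end, $q=\bigcup_nq_n$ forces every $p_n$ into the generic filter. It remains to describe the choice of $p_{n+1}$.

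Note that $\Pi$ holds in $V[G_n]$, that $M[G_n]\cap\omega_1=\eps$, and that $M[G_n]\cap\PP_\lambda\subseteq M$. Call $f\in V[G_n]$ \emph{possible below $r\in\PP_\lambda/G_n$} if for each $j$ some $r'\le r$ in $\PP_\lambda/G_n$ forces $\dot f|j=f|j$. Below every such $r$ there is a possible $f$, obtained by deciding longer and longer initial segments.

\medskip\noindent\underline{Case 1}: Non-meager towers. Take $f\in M[G_n]$ possible below $p_n$. There is $m\ge n$ with $[m,f(m))\subseteq T_\eps$. Let $p_{n+1}$ force $\dot f(m)=f(m)$. Then $q$ forces that $[m,\dot f(m))\subseteq T_\eps$ for infinitely many $m$.

\medskip\noindent\underline{Case 2}: Vanishing pairs. Some element of $M$ is possible below $p_0$, and it is $(k_0,1)$-light on $U_\eps$ for some $k_0$. We maintain the following:
\begin{quote}
$p_n$ decides $\dot f|n$, and some $f\in M[G_n]$ which is possible below $p_n$ is $(k_0,1)$-light on $U_\eps$.
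\end{quote}
This ensures that $q$ forces $\dot f$ to be $(k_0,1)$-light on $U_\eps$.

Given such an $f$, carry out the following construction inside $M[G_n]$. For each $j$, choose $r^j\le p_n$ in $\PP_\lambda/G_n$ forcing $\dot f|j=f|j$. Choose a $\PP_{\lambda_{n+1}}/G_n$-name $\dot f^j$ which $r^j\rs\lambda_{n+1}$ forces to be possible below $r^j$ in $V[G_{n+1}]$. Since $\Pi$ holds in that model, there are $s^j\le r^j\rs\lambda_{n+1}$ in $\PP_{\lambda_{n+1}}/G_n$ and $\xi_j<\omega_1$ such that $s^j$ forces $\dot f^j$ to be $1$-light on $U_{\xi_j}$. Let $\xi=\sup_j\xi_j$. Strengthen $s^j$ so that, for some $l_j\ge j$, it forces $\dot f^j$ to be $(l_j,1)$-light on $U_\xi$ and decides $\dot f^j|l_j$. Let $w^j$ be the decided value, extended by zeros. Then $w^j$ converges to $f$.

We have $\xi<\eps$. By Lemma \ref{light}(2), applied to $M[G_n]$, there is $j>n$ such that $w^j$ is $(k_0,1)$-light on $U_\eps$ and $U_\eps\cap I_k\subseteq U_\xi$ for all $k\ge j$. So $s^j$ forces $\dot f^j$ to be $(k_0,1)$-light on $U_\eps$. Put $p_{n+1}=s^j\cup r^j\rs[\lambda_{n+1},\lambda)$. If $s^j\in G_{n+1}$, then being possible below $r^j$ is the same as being possible below $p_{n+1}$. Thus $\dot f^j$ witnesses the inductive requirement at $n+1$.
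\end{proof}

\begin{theorem}\label{model}
If $\Pi$ holds and there is a supercompact cardinal, then some proper forcing extension satisfies $\mathrm{PFA}(\Pi)$ and $\mathfrak c\le\omega_2$. Furthermore, $\mathrm{PFA}(\Pi)$ implies PID.
\end{theorem}
\begin{proof}
Run Baumgartner's iteration for PFA \cite[Chapter 31]{J}, but use the poset given by the Laver function only when it is proper and forces $\Pi$. By Lemma \ref{iter}, $\Pi$ holds at every stage. Forcing $\Pi$, like being proper, is absolute between the extension and the sufficiently closed inner models in the reflection argument. So that argument yields $\mathrm{PFA}(\Pi)$. As usual, the supercompact cardinal becomes $\omega_2$ and bounds $\mathfrak c$.

Todor\v{c}evi\'c \cite{T00} derives PID using only proper posets that add no reals. Such posets preserve $\Pi$.
\end{proof}

CH can be forced while keeping a cardinal supercompact, so Theorem \ref{model} is available for both kinds of towers.

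\section{A gap which is not WLI, with $\covM$ large}\label{first}

Fix a non-meager tower $(T_\alpha)$, a club $C$, and functions $c_\alpha:T_{\alpha\alpha^+}\to2$ for $\alpha\in C$. The following poset is a variant of the separating forcing of \cite[Section 4]{CGT}.

\begin{definition}
$\PP$ consists of the finite partial functions $p$ from $C$ to $\omega$ such that
\[z_p=\bigcup_{\alpha\in\dom p}c_\alpha\rs(T_{\alpha\alpha^+}\setminus p(\alpha))\]
is a function. It is ordered by reverse inclusion.
\end{definition}

The sets $T_{\alpha\alpha^+}$ are almost disjoint, so $\{p:\alpha\in\dom p\}$ is dense for each $\alpha\in C$. A filter meeting these sets gives a uniformization of the $c_\alpha$.

\begin{lemma}\label{Pgood}
$\PP$ is proper and forces that $(T_\alpha)$ is non-meager.
\end{lemma}
\begin{proof}
Let $\mathcal D_n$ be dense open sets and let $\nu_n:\mathcal D_n\to\omega$, with both sequences in $M$.

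\medskip\noindent\underline{Claim}: For every $p\in\PP$ there are infinitely many $n$ for which some $r\in\mathcal D_n\cap M$ is compatible with $p$ and satisfies $[n,\nu_n(r))\subseteq T_\eps$.

\begin{proof}[Proof of claim]
Let $p_0=p\rs\eps\in M$ and $p_1=p\setminus p_0$. Working in $M$, for each $n$ and each partial function $s$ from $n$ to $2$, choose $r_{n,s}\in\mathcal D_n$ with $r_{n,s}\supseteq p_0$ and $z_{r_{n,s}}\supseteq s$, whenever there is one. Choose $\xi\in C\cap M$ above the domains of all these conditions. Then $\dom(z_{r_{n,s}})\subseteq^*T_\xi$. So there is $h\in M$ such that, for all relevant $n$ and $s$,
\[\nu_n(r_{n,s})\le h(n)\quad\text{and}\quad\dom(z_{r_{n,s}})\setminus T_\xi\subseteq h(n).\]

There are infinitely many $n$ with $[n,h(n))\subseteq T_\eps$. Take one so large that $T_\xi\setminus n\subseteq T_\eps$ and $\dom(z_{p_1})\cap T_\eps\subseteq n$. Let $s=z_p\rs n$. The condition $r=r_{n,s}$ exists because $p$ has an extension in $\mathcal D_n$. Now $\dom(z_r)\setminus n\subseteq T_\eps$, so the domains of $z_r$ and $z_{p_1}$ meet only below $n$. There the two functions agree, since $z_r\supseteq s$. Hence $r\cup p=r\cup p_1$ is a condition.
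\end{proof}

Applied to constant sequences, the claim shows that every condition is $(M,\PP)$-generic. Next let $\dot h\in M$ name an element of $\omega^\omega$. Let $\mathcal D_n$ be the set of conditions deciding $\dot h(n)$, and let $\nu_n(r)$ be the decided value. By the claim, it is forced that $[n,\dot h(n))\subseteq T_\eps$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Take the model of Theorem \ref{model} for a non-meager tower. It satisfies PID. By Lemma \ref{Pgood} the tower has the uniformization property, so Lemma \ref{unif} gives a gap which is not WLI.

Random forcing preserves $\Pi$ because it is $\omega^\omega$-bounding. Cohen forcing preserves it too. Otherwise, some name $\dot h$, condition $q$ and integer $n$ would satisfy
\[q\Vdash\forall m\ge n\ \big([m,\dot h(m))\not\subseteq T_\xi\big)\]
for uncountably many $\xi$. Letting $h(m)$ be a value of $\dot h(m)$ forced by some extension of $q$, we would get a counterexample to $\Pi$ in the ground model. So $\mathrm{PFA}(\Pi)$ applies to both forcings, and $\covM=\covN=\omega_2$.
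\end{proof}

\section{A gap which is not WLI, with $\mathfrak b$ large}\label{second}

Fix a vanishing pair $(T_\alpha,U_\alpha)$, a club $C$, and functions $c_\alpha:T_{\alpha\alpha^+}\to2$ for $\alpha\in C$. A Cohen real destroys (V3), so we replace finite conditions by trees.

A \emph{node of level $k$} is a function $I_0\cup\dots\cup I_{k-1}\to2$. There are $N_k$ of them. A \emph{tree} is a nonempty set of nodes which is closed under restriction to lower levels and has no maximal elements. For a node $s$ of level $k$ in a tree $P$, let $P^{[s]}$ be the tree of nodes of $P$ comparable with $s$, and let
\[P(s)=\{u\in2^{I_k}:s\cup u\in P\}.\]
Let $\mu$ be the uniform probability measure on $2^{I_k}$. Define $\mu_P(k)$ as the minimum of $\mu(P(s))$ over the nodes $s\in P$ of level $k$. For $U\subseteq\omega$, define $\mu_P^U(k)$ as the minimum of $\mu_P(k)$ and all the numbers
\[\mu\{u\in P(s):u(x)=i\}\qquad(s\in P\text{ of level }k,\ x\in U\cap I_k,\ i<2).\]
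A sequence of reals $(t_k)$ is \emph{large} if for each $\theta>0$ we have $t_k\ge e_k^{-\theta}$ for almost all $k$. A large sequence stays large if we divide it by $a_k$, or subtract $e_k^{-\theta}$ from it for a fixed $\theta>0$.

\begin{definition}\label{Qdef}
$\QQ$ consists of the trees $P$ for which there is $\gamma\in C$ such that:
\begin{enumerate}[label=(\alph*)]
\item for each $\alpha\in C\cap\gamma$ there is $n$ such that every $s\in P$ agrees with $c_\alpha$ on $\dom(s)\cap T_{\alpha\alpha^+}\setminus n$;
\item $\mu_P^{U_\gamma}$ is large.
\end{enumerate}
It is ordered by inclusion.
\end{definition}

The full tree is a condition. A tree cannot satisfy (b) for $\gamma$ and (a) for a larger ordinal, since $T_{\gamma\gamma^+}$ is infinite and almost contained in $U_\gamma$. Hence the ordinal $\gamma=\gamma_P$ is unique, and $Q\subseteq P$ implies $\gamma_Q\ge\gamma_P$. Each $P^{[s]}$ is a condition with the same ordinal as $P$.

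For conditions $P$ and $Q$, write $Q\le_{k,\theta}P$ if $Q\subseteq P$, the two trees have the same nodes up to level $k$, and $\mu_Q(j)\ge e_j^{-\theta}$ for all $j\ge k$.

\begin{lemma}\label{ops}
Let $P\in\QQ$ and $\theta>0$.
\begin{enumerate}
\item Suppose that $Q\subseteq P$ is a tree and that, for almost all $k$, every $s\in Q$ of level $k$ satisfies $\mu(P(s)\setminus Q(s))\le e_k^{-\theta}$. Then $Q\in\QQ$.
\item If $\gamma_P\le\delta\in C$, then for all sufficiently large $k$ there is $Q\le_{k,\theta}P$ with $\gamma_Q=\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma=\gamma_P$. For (1), note that $\mu_Q^{U_\gamma}(k)\ge\mu_P^{U_\gamma}(k)-e_k^{-\theta}$ for almost all $k$.

For (2), the sets $T_{\alpha\alpha^+}$ with $\alpha\in C\cap[\gamma,\delta)$ form a countable almost disjoint family. So some $c:T_{\gamma\delta}\to2$ almost extends all the corresponding $c_\alpha$. Take $k$ so large that for all $j\ge k$ we have $(T_{\gamma\delta}\cup U_\delta)\cap I_j\subseteq U_\gamma$ and $\mu_P^{U_\gamma}(j)\ge e_j^{-\theta}$. Let $Q$ consist of the nodes of $P$ that agree with $c$ on the blocks from $I_k$ onward.

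By (V2), this prescribes at most one value in each block. When it does prescribe one, the point lies in $U_\gamma$ and the block misses $U_\delta$. Thus $\mu_Q^{U_\delta}(j)\ge\mu_P^{U_\gamma}(j)$ for $j\ge k$, and $Q$ is as required.
\end{proof}

In particular, $\{P:\gamma_P>\alpha\}$ is dense and open for each $\alpha$. If a filter meets all these sets, then by compactness its members have a common branch. By (a), that branch uniformizes the $c_\alpha$.

Given a dense open $\mathcal D\subseteq\QQ$, call a condition $Q$ \emph{$\mathcal D$-settled} if there is $\ell$ such that $Q^{[t]}\in\mathcal D$ for all $t\in Q$ of level $\ell$. This property passes to stronger conditions.

\begin{lemma}\label{settle}
Let $P\in\QQ$, let $\mathcal D$ be dense open, and let $\theta>0$. For all sufficiently large $k$ there is a $\mathcal D$-settled $Q\le_{k,\theta}P$.
\end{lemma}
\begin{proof}
Call a node $s\in P$ of level $k$ \emph{good} if there is a $\mathcal D$-settled $Q\le_{k,\theta}P^{[s]}$, and \emph{bad} otherwise. Given finitely many good nodes of the same level, Lemma \ref{ops}(2) lets us choose their witnesses with a common ordinal. The union of these witnesses is then a $\mathcal D$-settled condition. This has two consequences. First, it suffices to show that all nodes of sufficiently high level are good. Second, if $t$ is a bad node of level $j$, then
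\[\mu\{u\in P(t):t\cup u\text{ is good}\}<e_j^{-\theta}.\]

Choose $k_0$ with $\mu_P(j)\ge e_j^{-\theta}$ for $j\ge k_0$, and suppose that $s$ is a bad node of level at least $k_0$. Remove from $P^{[s]}$ every good node above $s$, together with its extensions. By the displayed inequality and Lemma \ref{ops}(1), what remains is a condition $P'$.

Take $Q\subseteq P'$ in $\mathcal D$. Take $t\in Q$ above $s$, of a level $k$ so high that $\mu_Q(j)\ge e_j^{-\theta}$ for all $j\ge k$. Then $Q^{[t]}$ witnesses that $t$ is good, contrary to $t\in P'$.
\end{proof}

The difficulty in a fusion argument is to secure clause (b) at the limit. We do this by encoding its possible failure in a weight. For $S\subseteq2^{I_k}$ and $x\in I_k$, put
\[\widehat S(x)=\int_S(-1)^{u(x)}\,d\mu(u).\]
The functions $u\mapsto(-1)^{u(x)}$ are orthonormal, so $\sum_{x\in I_k}\widehat S(x)^2\le1$ by Bessel's inequality. Each tree $P$ therefore determines a weight
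\[b_P(x)=\frac1{N_k}\sum_{s\in P\text{ of level }k}\widehat{P(s)}(x)^2\qquad(x\in I_k).\]

\begin{lemma}\label{bias}
If $\mu_P$ is large and $b_P$ is $1$-light on $U$, then $\mu_P^U$ is large.
\end{lemma}
\begin{proof}
For almost all $k$, all $s\in P$ of level $k$ and all $x\in U\cap I_k$, we have $|\widehat{P(s)}(x)|\le(N_k/e_k)^{1/2}\le e_k^{-1/4}$. Hence $\mu_P^U(k)\ge\frac12(\mu_P(k)-e_k^{-1/4})$.
\end{proof}

A map $\Phi$ from the subtrees of $P$ to weights is \emph{continuous} if for each $k$ there is $\ell$ such that $\Phi(S)\rs I_k$ depends only on the nodes of $S$ up to level $\ell$.

\begin{lemma}[Fusion]\label{fusion}
Let $P\in\QQ\cap M$, let $\Phi\in M$ be a continuous map from the subtrees of $P$ to weights, and let $m\ge1$. There is a tree $Q\subseteq P$ such that:
\begin{enumerate}
\item $\mu_Q$ is large;
\item for each dense open $\mathcal D\in M$, some $\mathcal D$-settled condition in $M$ contains $Q$;
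\item $Q$ satisfies Definition \ref{Qdef}(a) with $\gamma=\eps$;
\item $\Phi(Q)$ is $m$-light on $U_\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the dense open sets in $M$ as $\mathcal D_n$, and let $\theta_n=1/(n+1)$. Put $P_0=P$, and choose $k_0$ such that $\Phi(P_0)$ is $(k_0,m)$-light on $U_\eps$. We construct $P_n\in M$ and $k_0<k_1<\cdots$ so that $P_{n+1}\le_{k_{n+1},\theta_n}P_n$, the condition $P_{n+1}$ is $\mathcal D_n$-settled, and $\Phi(P_{n+1})$ is $(k_0,m)$-light on $U_\eps$.

Given $P_n$, Lemma \ref{settle} provides a sequence in $M$ of $\mathcal D_n$-settled conditions $Q^k\le_{k,\theta_n}P_n$, indexed by all sufficiently large $k$. By continuity, $\Phi(Q^k)$ converges to $\Phi(P_n)$. By Lemma \ref{light}(2), there is $k_{n+1}>k_n$ such that $P_{n+1}=Q^{k_{n+1}}$ is as required.

Let $Q=\bigcap_nP_n$. It agrees with $P_{n+1}$ up to level $k_{n+2}$. So $\mu_Q(j)\ge e_j^{-\theta_n}$ for $k_{n+1}\le j<k_{n+2}$, which gives (1). Item (2) is immediate. Applying it to the sets $\{S\in\QQ:\gamma_S>\alpha\}$ for $\alpha<\eps$ gives (3). Item (4) follows from continuity.
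\end{proof}

\begin{theorem}\label{Qgood}
$\QQ$ is proper and forces that $(T_\alpha,U_\alpha)$ is a vanishing pair.
\end{theorem}
\begin{proof}
Apply Lemma \ref{fusion} with $\Phi(S)=b_S$ and $m=1$. Since $\eps\in C$, Lemma \ref{bias} shows that the resulting tree is a condition. By item (2) it is $(M,\QQ)$-generic, so $\QQ$ is proper. It is also $\mathcal D$-settled for every dense open $\mathcal D\in M$.

Let $\dot w$ name an element of $W$. By the last observation, below any given condition there is $P$, with an increasing sequence $\ell(k)>k$, such that $P^{[t]}$ decides $\dot w\rs I_k$ for every $t\in P$ of level $\ell(k)$. We must extend $P$ so as to force that $\dot w$ is $1$-light on some $U_\xi$.

\medskip\noindent\underline{Claim}: To each subtree $S\subseteq P$ we can assign a subtree $H(S)\subseteq S$, and labels $v_t\in W_k$ for the nodes $t\in H(S)$ of level $k+1$ $(k\in\omega)$, so that:
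\begin{enumerate}[label=(\roman*)]
\item $\mu_{H(S)}(j)\ge\mu_S(j)/a_j$ for all $j$;
\item if $t\in H(S)$ has level $k+1$ and $t'\in H(S)$ extends $t$ and has level $\ell(k)$, then $P^{[t']}\Vdash\dot w\rs I_k=v_t$;
\item the nodes and labels of $H(S)$ up to level $k+1$ depend only on the nodes of $S$ up to level $\ell(k)$.
\end{enumerate}

\begin{proof}[Proof of claim]
Put $S^0=S$. To pass from $S^k$ to $S^{k+1}$, color each node $t'$ of level $\ell(k)$ with the value that $P^{[t']}$ gives to $\dot w\rs I_k$. Then go down through the levels $\ell(k)-1,\dots,k+1$. Give each node the most frequent color among its immediate successors, breaking ties by a fixed ordering of $W_k$. Delete its immediate successors of other colors, along with their extensions. The colors on level $k+1$ are the labels.

Let $H(S)=\bigcap_kS^k$. The successor set of a node of level $j$ shrinks only at steps $k<j$, and at step $k$ by a factor of at most $|W_k|$. This gives (i) and shows that $H(S)$ is a tree. Items (ii) and (iii) follow directly from the construction.
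\end{proof}

Define a weight $v^S$ by
\[v^S\rs I_k=\frac1{N_{k+1}}\sum_{t\in H(S)\text{ of level }k+1}v_t,\]
and put $\Phi(S)=\frac12(b_{H(S)}+v^S)$. By (iii), $\Phi$ is continuous. Choose a new $M$ containing $P$ and $\Phi$, and let $Q$ be given by Lemma \ref{fusion} with $m=4$. Let $Q'=H(Q)$. By (i), $\mu_{Q'}$ is large, and $b_{Q'}$ is $1$-light on $U_\eps$. So Lemma \ref{bias} shows that $Q'$ is a condition with ordinal $\eps$.

For almost all $k$ and every $s\in Q'$ of level $k$,
\[\int_{Q'(s)}v_{s\cup u}(U_\eps\cap I_k)\,d\mu(u)\le N_k\,v^Q(U_\eps\cap I_k)\le2N_ke_k^{-4}\le e_k^{-2}.\]
By Markov's inequality, the set of $u\in Q'(s)$ with $v_{s\cup u}(U_\eps\cap I_k)>1/e_k$ has measure at most $1/e_k$. Delete these successors, with their extensions, for all $k$ beyond a point where the estimate holds and $\mu_{Q'}(k)>1/e_k$. By Lemma \ref{ops}(1), the result is a condition. By (ii), it forces that $\dot w$ is $1$-light on $U_\eps$.
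\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Take the model of Theorem \ref{model} for a vanishing pair. It satisfies PID. By Theorem \ref{Qgood}, $(T_\alpha)$ has the uniformization property, so there is a gap which is not WLI. To get $\mathfrak h=\covN=\omega_2$, it suffices to check that Mathias forcing and random forcing preserve (V3).

Mathias forcing is proper and has the Laver property \cite[Section 7.4]{BJ}. Thus for each new $w\in W$ there is a ground model sequence of sets $S_k\subseteq W_k$ with $|S_k|\le2^k$ and $w\rs I_k\in S_k$ for all $k$. Let $\bar w\rs I_k$ be the average of $S_k$. By Lemma \ref{light}(1) in the ground model, $\bar w$ is $2$-light on some $U_\xi$. Then $w(U_\xi\cap I_k)\le2^ke_k^{-2}\le1/e_k$ for almost all $k$.

For a random name $\dot w$, let $\bar w$ be its pointwise expectation, and again choose $\xi$ with $\bar w$ being $2$-light on $U_\xi$. For almost all $k$, the event $\dot w(U_\xi\cap I_k)>1/e_k$ has probability at most $1/e_k$. These bounds are summable, so the Borel--Cantelli lemma shows that $\dot w$ is forced to be $1$-light on $U_\xi$.
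\end{proof}

\begin{corollary}\label{cichon}
Assume that a supercompact cardinal is consistent, and let $\mathcal S$ be a set of invariants from Cicho\'n's diagram. The following are equivalent:
\begin{enumerate}
\item $\mathrm{ZFC}+\mathrm{PID}+$``every member of $\mathcal S$ exceeds $\omega_1$'' proves that every gap is WLI;
\item $\mathcal S$ contains $\mathrm{add}(\mathcal N)$, or $\addM$, or both $\mathfrak b$ and $\covM$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem A shows that (2) implies (1). In the model of Theorem B(1), all the invariants other than $\mathrm{add}(\mathcal N)$, $\addM$ and $\mathfrak b$ equal $\omega_2$. In the model of Theorem B(2), all those other than $\mathrm{add}(\mathcal N)$, $\addM$ and $\covM$ equal $\omega_2$, because $\mathfrak h\le\min(\mathfrak b,\mathrm{non}(\mathcal N))$. If (2) fails, one of these models refutes (1).
\end{proof}

\section{Open problems}\label{problems}

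Under CH every gap is WLI, so Theorem A(2) has no converse. Away from CH one can still ask for an exact equivalence in the sense of \cite{RT}.

\begin{problem}
Assume PID and $\mathfrak b>\omega_1$. Is there a cardinal invariant $\mathfrak x$ such that every gap is WLI if and only if $\mathfrak x>\omega_1$?
\end{problem}

In both of our models the gap comes from a tower with the uniformization property, which is formally more than is needed.

\begin{problem}
Does the existence of a gap which is not WLI imply that some tower has the uniformization property?
\end{problem}

The question in \cite[Section 10]{CGT} about $(\kappa,\lambda)$-gaps of other types is not addressed here.

\end{document}
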